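\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bfX}{\mathbf X}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
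\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Filtering with an arbitrary compensator]{Stochastic filtering of a pure jump process with an arbitrary compensator: the equation and its uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-explosive pure jump signal is observed through a step process and a Brownian motion with drift. The jumps of the signal and of the observation may have any joint compensator. Assuming only that the drift is almost surely locally square integrable, we derive an explicit equation for the filter and prove pathwise uniqueness and uniqueness in law. This extends a theorem of Bandini, Calvia and Colaneri, corrects their formula at certain predictable times, and answers the uniqueness question they left open. The integrability required of the drift cannot be lowered.
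\end{abstract}
\maketitle

\noindent\textbf{AMS 2020:} 60G35, 60G57, 60G44, 60J76.

\section{Introduction}

This paper is about the conditional law of the history of a pure jump process, given observations that have a continuous part and a jump part. We show that this law, the \emph{filter}, is the only solution of an explicit \emph{filtering equation}. Two features distinguish the setting.
\begin{itemize}
\item Nothing is assumed about the jumps except that they do not accumulate. Their compensator may be unbounded or singular, may have atoms at times unknown to the observer, and may depend on the past of both processes.
\item The observation drift has finite energy almost surely, but need not have any moment.
\end{itemize}

\subsection{Motivation and literature review}
The innovations approach of Fujisaki, Kallianpur and Kunita \cite{FKK} yields filtering equations for very general semimartingales; see \cite{SM}. In that generality the coefficients are abstract projections. To characterize the filter one needs a closed equation, whose coefficients are computed from the unknown and from the data of the model, together with a uniqueness theorem.

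The closest work is that of Bandini, Calvia and Colaneri \cite{BCC}. Their Theorem~6.1 gives a closed equation for a path-dependent pure jump signal with jump-diffusion observation, under the following hypotheses.
\begin{enumerate}[(H1)]
\item Each compensator is the sum of a part with bounded intensity and a part driven by an integrable counting process that is predictable \emph{for the observer}.
\item The coefficients of the observation satisfy moment conditions.
\item The drift satisfies Novikov's condition.
\item A martingale representation property holds under a reference probability.
\end{enumerate}
They single out the observability of the counting processes as a key condition \cite[Section~2.3]{BCC}. It excludes, for example, a jump forced by a hidden boundary. They leave uniqueness open \cite[Remark~6.2]{BCC}. More recently, Schmidt and Tambe-Ndonfack \cite{ST} have treated a diffusion signal that jumps and is measured at finitely many times, again predictable for the observer. \c{C}etin \cite{Cetin} studies one hidden predictable time, a hitting time of a diffusion signal, which has an intensity in the observed filtration. Filters on the histories of a marked point process appear in Arjas, Haara and Norros \cite{AHN}.

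For Markov systems, uniqueness is often obtained from the filtered martingale problem of Kurtz and Ocone \cite{KO}. In this way Ceci and Colaneri \cite{CC} prove uniqueness in law for jump-diffusions with totally inaccessible jumps, and pathwise uniqueness under an additional hypothesis. For diffusion signals with observation-dependent coefficients, Crisan and Pardoux \cite{CP} and Xiong, Xu and Yang \cite{XXY} use duality with a backward equation, which requires regularity in the state variable. These results do not cover the model of \cite{BCC}.

\subsection{Main results and structure of the paper}
Our main result, Theorem~\ref{th:main}, removes (H1)--(H4) and adds pathwise uniqueness and uniqueness in law. Three points need explanation.

First, without (H1) the compensators attached to different histories can be mutually singular, so one cannot average an intensity against the filter. We replace this average by a \emph{flux}, defined path by path from the filter and the compensator.

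Second, the conditional mean of the drift may fail to exist. The equation holds in its usual form whenever this mean exists, and in a weighted form in all cases.

Third, the equation of \cite{BCC} needs an extra term at times where an observed jump has conditional probability strictly between $0$ and $1$. The term is of the kind familiar from Jacod's work on point processes \cite{Jacod}. Example~\ref{ex:corr} shows that it cannot be omitted.

For uniqueness we make the equation linear between observed jumps, as is classical for counting observations \cite{KKM}. We then solve the linear equation by means of a measure on an enlarged space, in the spirit of F\"ollmer \cite{Follmer}. This needs no regularity in the hidden variable and gives a formula of Kallianpur--Striebel type for every solution.

Section~\ref{sec:model} contains the model, and Section~\ref{sec:filter} defines the filter and the flux. Section~\ref{sec:mrt} is devoted to the observed filtration. The main theorem is stated and proved in Section~\ref{sec:eq}, and Section~\ref{sec:ex} gives examples and counterexamples. The more technical proofs are in the Appendix.

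\subsection{Notation}
We follow \cite{DM,JS} for the general theory of processes. Filtrations satisfy the usual conditions, except for canonical ones. We write $\int_s^t$ for $\int_{(s,t]}$, $\rho(f)$ for $\int f\,\dd\rho$, $\cP(H)$ for the probability measures on $H$, $Y^\tau$ for $Y$ stopped at $\tau$, and $\cE$ for the stochastic exponential. Products of vectors are scalar products, and $0\cdot\infty=0$. For processes, ``a.e.'' refers to $\dd\bbP\otimes\dd t$. A process has \emph{finite energy} if almost all its paths are square integrable on bounded intervals.

\section{The model}\label{sec:model}

\subsection{Preliminaries}
Let $E$ be a Polish space. For $k\ge0$, let $H_k$ be the set of \emph{histories}
\[
h=(e_0,t_1,e_1,\dots,t_k,e_k),\qquad e_i\in E,\quad 0<t_1<\dots<t_k<\infty,
\]
and let $H$ be the disjoint union of these Polish spaces. Put $\ell(h)=t_k$, with $\ell=0$ on $H_0$. Let $h^{t-}$ be $h$ with the pairs $(t_i,e_i)$, $t_i\ge t$, deleted. We add to $E$ a point $\partial$, meaning that the signal does not jump, and set
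\[
E_\partial=E\cup\{\partial\},\qquad M=(E_\partial\times\R)\setminus\{(\partial,0)\}.
\]
For $t>\ell(h)$, let $J(h,t,e)=(h,t,e)$ if $e\in E$, and $J(h,t,\partial)=h$.

Let $\cD$ be the space of paths in $\R^d\times\R$ that start at $0$, whose first component is continuous, and whose second component is a right-continuous step function with finitely many jumps on bounded intervals. Let $(\cD_t)$ be its canonical filtration and $\mathscr P$ the predictable $\sigma$-algebra on $(0,\infty)\times\cD$.

A \emph{predictable functional} is a function of $(t,y)$, and possibly of further variables, that is measurable for the product of $\mathscr P$ and the Borel $\sigma$-algebras. At time $t$ it depends on $y$ only through $y|_{[0,t)}$. A \emph{predictable kernel} is a countable sum of bounded kernels $\Lambda^i(y,h;\dd t,\dd z)$ such that $\Lambda^i(y,h;(0,t]\times C)$ is a predictable functional for each Borel set $C$. Given a law on $\cD$ or on $\cD\times H$, the predictable processes and the locally finite predictable random measures of the augmented filtration have versions of these two types. We use such versions without comment.

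\subsection{The partially observed system}
Let $(\Omega,\mathcal F,\bbF,\bbP)$ carry a $d$-dimensional $\bbF$-Brownian motion $W$. The signal $X$ starts from an $\mathcal F_0$-measurable point $\zeta_0\in E$ and moves to $\zeta_k$ at time $T_k$. The $T_k$ are positive stopping times that tend to infinity and increase strictly while finite, and $\zeta_k$ is $\mathcal F_{T_k}$-measurable. As in \cite{AHN,BCC}, we work with the history process
\[
\bfX_t=(\zeta_0,T_1,\zeta_1,\dots,T_k,\zeta_k),\qquad T_k\le t<T_{k+1},\quad T_0=0.
\]
The observation $Y=(B,V)$ is an adapted process with paths in $\cD$ such that
\begin{equation}\label{eq:B}
\dd B_t=b(t,Y,\bfX_{t-})\,\dd t+\dd W_t ,
\end{equation}
where $b$ is an $\R^d$-valued predictable functional. The values $b(t,y,h)$ with $t\le\ell(h)$ play no role in \eqref{eq:B}, and we set them to zero. We usually omit the argument $Y$, writing for instance $b_t(h)$. The energy of a history is the predictable functional
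\[
\Theta_t(h)=\int_0^t|b_s(h^{s-})|^2\,\dd s\in[0,\infty].
\]
It satisfies $\Theta_t(J(h,t,e))=\Theta_t(h)$. Our only hypothesis is the following.

\begin{assumption}\label{hp}
Almost surely, $\Theta_t(\bfX_t)=\int_0^t|b_s(\bfX_{s-})|^2\,\dd s<\infty$ for all $t$.
\end{assumption}

Let $\bbY=(\cY_t)$ be the usual augmentation of the filtration of $Y$. Let $S_1,S_2,\dots$ be the successive jump times of $V$, let $S_0=0$, and let $m^Y(\dd t,\dd v)$ be the jump measure of $V$. The joint jump measure $m$ on $(0,\infty)\times M$ has an atom at $(t,e,\Delta V_t)$ whenever $t>0$ is one of the $T_k$ or one of the $S_j$. Here $e=\zeta_k$ if $t=T_k$, and $e=\partial$ otherwise.

A \emph{jump kernel} of the system is a predictable kernel $\Lambda(y,h;\dd t,\dd e,\dd v)$, carried by $(\ell(h),\infty)\times M$, such that
\begin{equation}\label{eq:Lambda}
\bbE\int g_t(\bfX_{t-},e,v)\,m(\dd t,\dd e,\dd v)=\bbE\int g_t(\bfX_{t-},e,v)\,\Lambda(\bfX_{t-};\dd t,\dd e,\dd v)
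\end{equation}
for all predictable functionals $g\ge0$. On $(T_k,T_{k+1}]$, the measure on the right means $\Lambda(Y,\bfX_{T_k};\cdot)$. In applications $\Lambda$ is given, and this measure is the $\bbF$-compensator of $m$. The existence of $\Lambda$ is not a restriction.

\begin{lemma}\label{lem:kernel}
Every system as above has a jump kernel.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:A}.
\end{proof}

From now on a jump kernel $\Lambda$ is fixed and Assumption~\ref{hp} is in force.

\subsection{Comments}\label{sec:comments}
The model of \cite{BCC} is a special case. Let $Y^\circ$ be the observation of that paper and $\sigma(t,Y^\circ_t)>0$ its diffusion coefficient. Put $V_t=\sum_{s\le t}\Delta Y^\circ_s$ and define $B$ by
\[
\dd Y^\circ_t=\sigma(t,Y^\circ_t)\,\dd B_t+\dd V_t .
\]
The proof of \cite[Theorem~5.5]{BCC} starts from the fact that $Y^\circ$ and $(B,V)$ generate the same filtration, that is, that $Y^\circ$ is a strong solution of this equation. We understand the well-posedness hypothesis of \cite{BCC} in the same sense. It holds, for example, if $\sigma$ is Lipschitz in space.

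All the coefficients are then predictable functionals of $(B,V)$ and $h$, and our $b$ is their $b/\sigma$. In their notation, and with $g(\partial,0)=0$, the integral of $g(e,v)$ against $\Lambda(h;\dd t,\cdot)$ for $t>\ell(h)$ is
\begin{equation}\label{eq:BCC}
\begin{aligned}
&\int_E g(e,K^i)\,\lambda^mQ^m(\dd e)\,\dd t+\int_E g(e,K^p)\,R^m(\dd e)\,\dd p^m_t\\
&\qquad+\int_Z g(\partial,G^i)\,\lambda^nQ^n(\dd z)\,\dd t+\int_Z g(\partial,G^p)\,R^n(\dd z)\,\dd p^n_t .
\end{aligned}
\end{equation}

Observed marks in any standard Borel space can be coded as jumps of $V$. As in \cite{BCC}, we do not treat infinitely many jumps in finite time, or a diffusion coefficient that depends on the signal.

\section{The filter}\label{sec:filter}

The \emph{filter} is the $\bbY$-optional $\cP(H)$-valued process $\Pi$ such that $\Pi_t(g_t)$ is the optional projection of $g_t(\bfX_t)$ for every nonnegative $\bbY$-optional random field $g$; see \cite[Chapter~2]{BC}. In particular,
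\[
\Pi_t(f)=\bbE[f(\bfX_t)\mid\cY_t].
\]
The conditional law of the path $X_{t\wedge\cdot}$ is an image of $\Pi_t$.

The filtering equation should involve the measure ``$\Pi_{t-}(\dd h)\,\Lambda(h;\dd t,\dd e,\dd v)$''. As written, this has no meaning, because each factor depends on the integration variable of the other. The following definition supplies one.

\begin{definition}\label{def:flux}
Let $(\Pi_t)$ be any family of probability measures on $H$, and fix the observation path. Choose a finite measure $\lambda$ that dominates $\Pi_q$ for all rational $q$. Put
\[
p_q=\frac{\dd\Pi_q}{\dd\lambda},\qquad p_{t-}(h)=\liminf_{q\uparrow t,\ q<t}p_q(h),
\]
the limit being taken along the rationals. The \emph{flux} is the measure on $(0,\infty)\times H\times M$ given by
\[
\int g\,\dd(\Pi\diamond\Lambda)=\int_H\lambda(\dd h)\int g(t,h,e,v)\,p_{t-}(h)\,\Lambda(h;\dd t,\dd e,\dd v).
\]
\end{definition}

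Passing to a larger dominating measure multiplies all the $p_q$ by one function, outside one null set. Hence the flux does not depend on the choices made.

On $(0,t]$ we may take for $\lambda$ a weighted sum of the $\Pi_q$ with $q<t$, and use jointly measurable densities. So the restriction of $\Pi\diamond\Lambda$ to $(0,t]$ is a measurable function of $t$, $Y|_{[0,t)}$ and $(\Pi_q)_{q<t}$. In particular, the flux of an adapted process is predictable.

\section{Martingale representation under the observed filtration}\label{sec:mrt}

In this section $\hat\mu$ denotes the $\bbY$-compensator of $m^Y$. We first construct the innovation. The next lemma is essentially classical (compare \cite{KZ}), and we prove it because no moments are available.

\begin{lemma}\label{lem:innov}
There is a $\bbY$-predictable process $\hat b$ of finite energy such that $I=B-\int_0^\cdot\hat b_s\,\dd s$ is a $\bbY$-Brownian motion. Moreover, $\hat b_t=\Pi_t(b_t)$ a.e.\ on $\{\Pi_t(|b_t|)<\infty\}$.
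\end{lemma}

\begin{proof}
By Stricker's theorem $B$ is a $\bbY$-semimartingale, and the integrals of bounded $\bbY$-predictable processes against $B$ are the same in $\bbY$ and in $\bbF$ \cite{Protter}. Let $B=I+A$ be its canonical decomposition in $\bbY$. By L\'evy's theorem, $I$ is a Brownian motion. For bounded $\bbY$-predictable $\psi$,
\begin{equation}\label{eq:psi}
\int_0^t\psi\,\dd A=\int_0^t\psi\,\dd W-\int_0^t\psi\,\dd I+\int_0^t\psi_s\,b_s(\bfX_{s-})\,\dd s .
\end{equation}
The right side vanishes if $\psi=0$ a.e. So $A$ has no singular part, and $\dd A=\hat b\,\dd t$ with $\hat b$ predictable.

By Assumption~\ref{hp}, the right side of \eqref{eq:psi} is bounded in probability over all $\psi$ with $\int_0^t|\psi|^2\dd s\le1$. Let $\hat b^{\,i}=\hat b\,\ind_{|\hat b|\le i}$ and $\psi=\hat b^{\,i}/(1+\int_0^\cdot|\hat b^{\,i}|^2\dd s)$. This $\psi$ satisfies the constraint, and the left side equals $\log(1+\int_0^t|\hat b^{\,i}|^2\dd s)$. Letting $i\to\infty$ shows that $\hat b$ has finite energy.

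For the last claim, take expectations in \eqref{eq:psi} with $\psi$ vanishing a.e.\ outside the set $\{|\hat b_s|+\Pi_s(|b_s|)\le i\}$.
\end{proof}

\begin{lemma}\label{lem:law}
Let $\alpha(t,y)$ be a predictable functional and $\nu(y;\dd t,\dd v)$ a predictable kernel. Consider adapted processes $Y=(B,V)$ with paths in $\cD$, on arbitrary filtered probability spaces, such that $\alpha(\cdot,Y)$ has finite energy, $B-\int_0^\cdot\alpha(s,Y)\,\dd s$ is a Brownian motion of the filtration, and $\nu(Y;\cdot)$ is the compensator of $m^Y$. All such processes have the same law.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:A}.
\end{proof}

It follows that hypothesis (H4) always holds. For related results on progressively enlarged filtrations, see \cite{Kusuoka,JeanblancSong,DiTella}.

\begin{theorem}\label{th:mrt}
The $\sigma$-algebra $\cY_t$ is the completion of $\sigma(Y_s,\,s\le t)$. Every $\bbY$-local martingale has the form
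\[
L_t=L_0+\int_0^t\gamma_s\,\dd I_s+\int_0^t\!\!\int_\R U_s(v)\,(m^Y-\hat\mu)(\dd s,\dd v),
\]
with $\gamma$ predictable and of finite energy, and $U$ a predictable field that is integrable in the sense of \cite[II.1.27]{JS}.
\end{theorem}

\begin{proof}
We use the following part of \cite[Theorem~III.4.29]{JS} on the canonical space. Suppose that the law of a semimartingale is the only probability, among those absolutely continuous with respect to it, that gives the same characteristics and the same deterministic initial value. Then the initial $\sigma$-algebra is trivial, and all local martingales are represented by the continuous martingale part and the compensated jump measure. Lemmas~\ref{lem:innov} and~\ref{lem:law} verify this hypothesis for $Y$.

The representation gives
\begin{equation}\label{eq:jumpL}
\Delta L_t=U_t(\Delta V_t)\ind_{\Delta V_t\ne0}-\hat U_t,\qquad \hat U_t=\int U_t(v)\,\hat\mu(\{t\},\dd v).
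\end{equation}
So $L_t$ is measurable for $\cY_{t-}\vee\sigma(\Delta V_t)$ when $t>0$. Taking $L_s=\bbP(C\mid\cY_s)$ with $C\in\cY_t$ proves the first claim.
\end{proof}

The next proposition replaces (H1). It says that the flux of the filter is the dual predictable projection of the jumps, each marked with the history that precedes it.

\begin{proposition}\label{prop:flux}
Let $\Pi$ be the filter and $\Gamma=\Pi\diamond\Lambda$. For every $\bbY$-predictable field $g\ge0$,
\begin{equation}\label{eq:proj}
\bbE\int g_t(\bfX_{t-},e,v)\,m(\dd t,\dd e,\dd v)=\bbE\int g_t(h,e,v)\,\Gamma(\dd t,\dd h,\dd e,\dd v).
\end{equation}
In particular,
\begin{equation}\label{eq:muhat}
\hat\mu(\dd t,\dd v)=\ind_{v\ne0}\,\Gamma(\dd t,H,E_\partial,\dd v).
\end{equation}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:B}.
\end{proof}

\section{The filtering equation}\label{sec:eq}

\subsection{The equation for the filter}
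Fix $\eps\ge0$ and put $w_t(h)=e^{-\eps\Theta_t(h)}$. A \emph{test field} is $\vp_t(h)=f(h)w_t(h)$, where $f$ is bounded, measurable and zero outside finitely many $H_k$. The main case is $\eps=0$, where $w=1$ and $\vp=f$. The weight is needed only if the condition
\begin{equation}\label{eq:mean}
\Pi_t(|b_t|)<\infty\quad\text{a.e.}
\end{equation}
fails, in which case the usual equation cannot be written.

A \emph{basis} is a probability space with a filtration $\bbG$ and an adapted process $Y=(B,V)$ with paths in $\cD$, such that $B-\int_0^\cdot\alpha_s\,\dd s$ is a $\bbG$-Brownian motion for some predictable $\alpha$ of finite energy. By Lemma~\ref{lem:innov}, $(\Omega,\bbY,\bbP,Y)$ is a basis.

On a basis, consider an optional $\cP(H)$-valued process $\Pi$ and a predictable process $\hat b$ of finite energy. Put $\Gamma=\Pi\diamond\Lambda$, define $\hat\mu$ by \eqref{eq:muhat}, and set
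\[
I_t=B_t-\int_0^t\hat b_s\,\dd s,\qquad a_t=\hat\mu(\{t\}\times\R).
\]
If $\hat\mu$ is finite on bounded time intervals, disintegration gives a predictable probability kernel $R_t(v;\dd h)$, unique $\dd\bbP\otimes\dd\hat\mu$-a.e., such that
\begin{equation}\label{eq:R}
R_t(v;f)\,\hat\mu(\dd t,\dd v)=\ind_{v\ne0}\int_{H\times E_\partial}f(J(h,t,e))\,\Gamma(\dd t,\dd h,\dd e,\dd v).
\end{equation}
The \emph{filtering equation} is
\begin{equation}\label{eq:KS}
\begin{aligned}
\Pi_t(\vp_t)={}&\Pi_0(f)+\int_{(0,t]\times H\times M}\bigl[\vp_s(J(h,s,e))-\vp_s(h)\bigr]\,\dd\Gamma-\eps\int_0^t\Pi_s(\vp_s|b_s|^2)\,\dd s\\
&+\int_0^t\gamma_s\,\dd I_s+\int_0^t\!\!\int_\R\bigl[R_s(v;\vp_s)-N_s\bigr]\,(m^Y-\hat\mu)(\dd s,\dd v),
\end{aligned}
\end{equation}
where, with $\Pi(\vp)_{t-}=\lim_{s\uparrow t}\Pi_s(\vp_s)$,
\begin{align}
\gamma_t&=\Pi_t(\vp_tb_t)-\Pi_t(\vp_t)\,\hat b_t,\label{eq:gamma}\\
N_t&=\frac{\ind_{a_t<1}}{1-a_t}\Bigl\{\Pi(\vp)_{t-}+\int\bigl[\ind_{v=0}\,\vp_t(J(h,t,e))-\vp_t(h)\bigr]\,\Gamma(\{t\},\dd h,\dd e,\dd v)\Bigr\}.\label{eq:N}
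\end{align}

\begin{definition}\label{def:sol}
The process $\Pi$, together with $\hat b$, is a \emph{solution} if $\Pi_0$ is the law of $\zeta_0$ and the following hold.
\begin{enumerate}[(i)]
\item Almost surely, $\Pi_t$ is carried by $\{\ell\le t,\ \Theta_t<\infty\}$ for every $t$.
\item Almost surely, $\Gamma$ is finite on $\{s\le t,\ h\in H_k\}$ and on $\{s\le t,\ v\neq0\}$, for all $t$ and $k$.
\item If $\eps=0$, then \eqref{eq:mean} holds and $\hat b_t=\Pi_t(b_t)$ a.e. If $\eps>0$, then $\int_0^t\Pi_s(\ind_{H_k}w_s|b_s|^2)\,\dd s<\infty$ a.s., for all $t$ and $k$.
\item For each test field, $\Pi_t(\vp_t)$ is c\`adl\`ag, $\gamma$ has finite energy, and \eqref{eq:KS} holds.
\end{enumerate}
It is a \emph{weak solution} if, in addition, $I$ is a $\bbG$-Brownian motion and $\hat\mu$ is the $\bbG$-compensator of $m^Y$.
\end{definition}

\begin{theorem}\label{th:main}
Let Assumption~\ref{hp} hold. Let $\eps>0$, or let $\eps=0$ and suppose that the filter satisfies \eqref{eq:mean}. Then:
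\begin{enumerate}[(a)]
\item The filter $\Pi$ is a weak solution on $(\Omega,\bbY,\bbP,Y)$.
\item Every solution on $(\Omega,\bbY,\bbP,Y)$ is indistinguishable from the filter.
\item If $\Pi'$ is a weak solution on any basis, with observation $Y'$, then $\Pi'$ is adapted to the completed filtration of $Y'$, and $(Y',\Pi')$ has the same law as $(Y,\Pi)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The quantity $R_t(v;\vp_t)$ is the new value of the filter if a jump of size $v$ is seen at time $t$, and $N_t$ is its new value if no jump is seen. Conditions (ii) and (iii) give the terms of \eqref{eq:KS} a meaning. The requirement $\Theta_t<\infty$ in (i) is the counterpart of Assumption~\ref{hp}. It is automatic if $b(\cdot,y,h)$ is locally square integrable for every $(y,h)$, and it cannot be dropped in general (Example~\ref{ex:class}). In (b), the innovations of the competing solution are not assumed to be martingales.
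\end{remark}

The proof of (a) follows the three steps of the innovations approach: we project, identify the Brownian integrand, and identify the jump integrand. Parts (b) and (c) are proved in Section~\ref{sec:uniq}.

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Take $\hat b$ from Lemma~\ref{lem:innov}. Condition (i) follows from Assumption~\ref{hp} by optional projection. By \eqref{eq:proj},
\[
\bbE\,\Gamma((0,S_j]\times H_k\times M)\le j+1,\qquad\bbE\,\hat\mu((0,S_j]\times\R)\le j,
\]
which gives (ii). Condition (iii) follows from Lemma~\ref{lem:innov} if $\eps=0$, and from $\int_0^\infty w_s(\bfX_s)|b_s(\bfX_s)|^2\dd s\le1/\eps$ if $\eps>0$. The two additional properties of a weak solution are Lemma~\ref{lem:innov} and \eqref{eq:muhat}. It remains to prove (iv).

\medskip\noindent\textbf{Step 1. (Projection).}
The process $F_t=\vp_t(\bfX_t)$ is c\`adl\`ag, its total variation is bounded by a constant, and
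\[
F_t=F_0+\int_0^t\!\!\int_M\bigl[\vp_s(J(\bfX_{s-},s,e))-\vp_s(\bfX_{s-})\bigr]\,\dd m-\eps\int_0^tF_s\,|b_s(\bfX_s)|^2\,\dd s .
\]
By \eqref{eq:proj}, the $\bbY$-dual predictable projection $C$ of $F-F_0$ is given by the two integral terms in the first line of \eqref{eq:KS}. Its total variation is square integrable. Thus $\Pi_t(\vp_t)=\Pi_0(f)+C_t+L_t$, where $L$ is a square integrable $\bbY$-martingale with $L_0=0$. Let $\gamma$ and $U$ be the integrands of $L$ given by Theorem~\ref{th:mrt}.

\medskip\noindent\textbf{Step 2. (The Brownian integrand).}
Let $\psi$ be bounded, $\bbY$-predictable and zero a.e.\ outside $\{\Pi_s(w_s|b_s|)+|\hat b_s|\le i\}$. Put
\[
\Psi=\int_0^\cdot\psi\,\dd I=\int_0^\cdot\psi\,\dd W+\int_0^\cdot\psi_s\,(b_s(\bfX_s)-\hat b_s)\,\dd s .
\]
Integration by parts in $\bbF$ and in $\bbY$ gives, respectively,
\begin{align*}
\bbE[F_t\Psi_t]&=\bbE\int_0^t\Psi\,\dd C+\bbE\int_0^t\psi_s\bigl[\Pi_s(\vp_sb_s)-\Pi_s(\vp_s)\hat b_s\bigr]\dd s,\\
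\bbE[\Pi_t(\vp_t)\Psi_t]&=\bbE\int_0^t\Psi\,\dd C+\bbE\int_0^t\psi_s\gamma_s\,\dd s .
\end{align*}
The left sides agree. Since $\psi$ and $i$ are arbitrary, \eqref{eq:gamma} holds a.e.

\medskip\noindent\textbf{Step 3. (The jump integrand).}
The process $N'_t=\Pi(\vp)_{t-}+\Delta C_t-\hat U_t$ is predictable, and by \eqref{eq:jumpL},
\[
\Pi_t(\vp_t)=N'_t+U_t(\Delta V_t)\ind_{\Delta V_t\ne0}.
\]
Let $g_t(v)$ be bounded, predictable and zero after some $S_j$. By optional projection, \eqref{eq:proj} and \eqref{eq:R},
\[
\bbE\int g\,(N'+U)\,\dd\hat\mu=\bbE\int g\,\Pi_t(\vp_t)\,\dd m^Y=\bbE\int g\,F_t\,\dd m^Y=\bbE\int g\,R_t(v;\vp_t)\,\dd\hat\mu .
\]
Hence $U_t(v)=R_t(v;\vp_t)-N'_t$ holds $\dd\bbP\otimes\dd\hat\mu$-a.e. Substituting this into $\hat U$ shows that $(1-a_t)N'_t$ equals the expression in braces in \eqref{eq:N}. So $N'=N$ on $\{a<1\}$. At the remaining times $a_t=1=m^Y(\{t\}\times\R)$, and an integrand that does not depend on $v$ contributes nothing. This proves \eqref{eq:KS}.
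\end{proof}

\subsection{Uniqueness}\label{sec:uniq}
Fix a basis and $j\ge0$, and put $\ell^*(h)=\ell(h)\vee S_j$. For $t\ge\ell^*(h)$, define the survival factor and the likelihood
\begin{align*}
\Sigma_t(h)&=\prod_{\ell^*(h)<s\le t}\bigl(1-\Lambda(h;\dd s\times M)\bigr),\\
Z_t(h)&=\ind_{\Theta_t(h)<\infty}\exp\Bigl(\int_{\ell^*(h)}^tb_s(h)\,\dd B_s-\frac12\int_{\ell^*(h)}^t|b_s(h)|^2\,\dd s\Bigr).
\end{align*}
The first is a product integral. It is set to $0$ if $\Lambda(h;\cdot\times M)$ has infinite mass, or an atom of size at least $1$, on $(\ell^*(h),t]$.

We fix a version of the stochastic integral as follows. On each dyadic interval of length $2^{-i}$, replace $b(h)\ind_{(\ell^*(h),\infty)}$ by its mean over the preceding interval. These step functions converge in $L^2(0,t)$ whenever $\Theta_t(h)<\infty$, and their integrals against $B$ are predictable functionals. The proofs below use countably many measures under which these integrals, suitably stopped, converge uniformly in measure. We take the upper limit along a subsequence for which all these convergences hold almost everywhere. Thus $Z$ is a predictable functional, and \emph{the same $Z$ can be used for two given solutions}, even on different bases.

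The next lemma describes the nonnegative solutions of a linear equation in which mass is created by $G$ and removed by $K$.

\begin{lemma}\label{lem:linear}
Let $\widetilde B$ be a $\bbG$-Brownian motion, and form $Z$ with $\widetilde B$ in place of $B$. Let $\rho$ be an optional process of measures on $H$, and let $G$ and $K$ be random measures on $H$ and on $(0,\infty)\times H$. Suppose that, for some constant $t_0$:
\begin{enumerate}[(1)]
\item the masses of $\rho_t$, $G$ and $K$ are bounded by a constant, and the processes $\ind_{\ell^*\le t}\,G$ and $K((0,t]\times\cdot)$ are adapted;
\item $G$ is carried by $\{\ell^*\le t_0\}$, $K$ by $\{\ell^*\le t\le t_0\}$, and $\rho_t$ by $\{\ell^*\le t<t_0,\ \Theta_t<\infty\}$;
\item $\rho_t(|b_t|)<\infty$ a.e., and for all bounded measurable $f$,
\begin{equation}\label{eq:lin}
\rho_t(f)=G(f\ind_{\ell^*\le t})+\int_0^t\rho_s(fb_s)\,\dd\widetilde B_s-\int_{(0,t]\times H}f\,\dd K .
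\end{equation}
\end{enumerate}
Then, for $\bbP\otimes G$-almost every $(\omega,h)$, $Z(h)$ is continuous and strictly positive on $\{t\in[\ell^*,t_0]:\Theta_t<\infty\}$. Moreover, for each $n$ there is a measurable field $u_t(h)\in[0,1]$, nonincreasing and right-continuous in $t$ and equal to $1$ for $t<\ell^*(h)$, such that, for each bounded stopping time $\tau$, almost surely
\begin{align}
K(\dd t,\dd h)&=-Z_t(h)\,\dd u_t(h)\,G(\dd h)&&\text{on }\{\ell^*\le t,\ \Theta_t<n\},\label{eq:Ku}\\
\rho_\tau(\dd h)&=Z_\tau(h)\,u_\tau(h)\,G(\dd h)&&\text{on }\{\ell^*\le\tau,\ \Theta_\tau<n\}.\label{eq:rhou}
\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:C}.
\end{proof}

For a solution $\Pi$, define
\begin{gather*}
\varsigma=S_{j+1}\wedge\inf\{t>S_j:a_t\ge1\},\qquad\hat A_t=\hat\mu((S_j,t]\times\R),\\
c_t=\cE\Bigl(\int_{S_j}^\cdot\hat b\,\dd B\Bigr)_t\,\cE(-\hat A)_t .
\end{gather*}
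The process $c$ and its left limits are strictly positive before $\varsigma$. For a weak solution, $a_t\ge1$ forces $\Delta V_t\neq0$, so $\varsigma=S_{j+1}$.

\begin{proposition}\label{prop:formula}
Let $\Pi$ be a solution. There are random measures $G_k$ on $H_k$, with $G_{-1}=0$, such that
\begin{equation}\label{eq:G}
\begin{aligned}
G_k(f)={}&\Pi_{S_j}(f\ind_{H_k})\\
&+\int G_{k-1}(\dd h)\int_{(\ell^*(h),\varsigma)\times E\times\{0\}}f(J(h,s,e))\,Z_s(h)\Sigma_{s-}(h)\,\Lambda(h;\dd s,\dd e,\dd v),
\end{aligned}
\end{equation}
and, for each $t$, almost surely on $\{S_j\le t<\varsigma\}$,
\begin{equation}\label{eq:formula}
c_t\,\Pi_t(\dd h)=\ind_{\ell(h)\le t}\,Z_t(h)\,\Sigma_t(h)\sum_{k\ge0}G_k(\dd h).
\end{equation}
On this event, $c_t$ and $\Pi_t$ are therefore functions of $\Pi_{S_j}$ and $Y^t$ that depend only on $Z$ and $\Lambda$.
\end{proposition}

\begin{proof}
\textbf{Step 1. (A linear equation).}
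For $S_j<t<\varsigma$, the jump of \eqref{eq:KS} at $t$ gives $\Pi_t(\vp_t)=(1-a_t)N_t+a_tN_t=N_t$. By \eqref{eq:R}, on this interval the equation reads
\[
\dd\Pi_t(\vp_t)=\gamma_t\,\dd I_t-\eps\Pi_t(\vp_t|b_t|^2)\,\dd t+\int_{H\times M}\bigl[\ind_{v=0}\vp_t(J(h,t,e))-\vp_t(h)\bigr]\dd\Gamma+\Pi_t(\vp_t)\,\dd\hat A_t .
\]
Multiplication by $\cE(-\hat A)$ removes the last term. Multiplication by the other factor of $c$ replaces $\gamma_t\,\dd I_t$ by $\Pi_t(\vp_tb_t)\,\dd B_t$.

Fix $k$. Put $\rho_t=c_tw_t\ind_{H_k}\Pi_t$ for $S_j\le t<\varsigma$, and $\rho_t=0$ for $t<S_j$. We have shown that \eqref{eq:lin} holds for $t<\varsigma$, with $B$ in place of $\widetilde B$ and
\begin{align}
G(f)&=\Pi_{S_j}(fw_{S_j}\ind_{H_k})+\int_{(S_j,\varsigma)\times H_{k-1}\times M}\ind_{v=0}\,f(J(h,t,e))\,c_{t-}w_t(h)\,\dd\Gamma,\label{eq:Gw}\\
K(\dd t,\dd h)&=\ind_{(S_j,\varsigma)\times H_k}\bigl[c_{t-}w_t(h)\,\Gamma(\dd t,\dd h,M)+\eps|b_t(h)|^2\rho_t(\dd h)\,\dd t\bigr].\label{eq:Kw}
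\end{align}
Here $H_{-1}=\emptyset$.

\medskip\noindent\textbf{Step 2. (Localization).}
Let $\varsigma_i$ be the minimum of $\varsigma$, of $i$, and of the first time $t$ at which
\[
\int_0^t|\alpha_s|^2\dd s+\rho_t(H)+G(\ell^*\le t)+K((0,t]\times H)\ge i .
\]
The intervals $[0,\varsigma_i)$ increase to $[0,\varsigma)$. By Girsanov's theorem, under an equivalent probability $B$ coincides up to $\varsigma_i$ with a Brownian motion $\widetilde B$. We work under this probability.

The stochastic integral in \eqref{eq:lin}, stopped at $\varsigma_i$, is bounded. So the map $f\mapsto\rho_{\varsigma_i-}(f)$, with $\rho_{0-}=0$, is a.s.\ linear and positive, and
\[
\bbE\,\rho_{\varsigma_i-}(f)\le\bbE\,G(f\ind_{\ell^*<\varsigma_i})\qquad\text{for }f\ge0 .
\]
It is therefore a.s.\ countably additive. As $H$ is Polish, it is given by a random measure. Testing with $\ind_{\ell>q}$ for rational $q$ shows that this measure is carried by $\{\ell^*\le\varsigma_i\}$. Hence Lemma~\ref{lem:linear} applies to
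\[
\ind_{t<\varsigma_i}\,\rho_t,\qquad\ind_{\ell^*<\varsigma_i}\,G,\qquad\ind_{t<\varsigma_i}K+\delta_{\varsigma_i}\otimes\rho_{\varsigma_i-}.
\]

\medskip\noindent\textbf{Step 3. (Identification of $u$).}
Fix $n$ and let
\[
O=\{(t,h):h\in H_k,\ \ell^*(h)<t<\varsigma_i,\ \Theta_t(h)<n\}.
\]
By \eqref{eq:rhou}, for rational $q$ the measure $\Pi_q$ has density $Z_qu_q/(c_qw_q)$ with respect to $G$ on the $q$-section of $O$. Use Definition~\ref{def:flux} with a measure $\lambda$ that also dominates $G$, and take left limits. This gives
\begin{equation}\label{eq:key}
c_{t-}w_t(h)\,\Gamma(\dd t,\dd h,\dd e,\dd v)=Z_t(h)\,u_{t-}(h)\,\Lambda(h;\dd t,\dd e,\dd v)\,G(\dd h)\quad\text{on }O .
\end{equation}
Insert \eqref{eq:key} and \eqref{eq:rhou} into \eqref{eq:Kw}, and compare with \eqref{eq:Ku}. For $G$-almost every $h$ we obtain, on the $h$-section of $O$,
\[
\dd u_t=-u_{t-}\bigl[\Lambda(h;\dd t\times M)+\eps|b_t(h)|^2\dd t\bigr].
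\]
The initial value is $u_{\ell^*}=1$, because \eqref{eq:Kw} does not charge $\{t=\ell^*\}$.

As long as $u_{t-}>0$, the measure in brackets is finite on $(\ell^*,t]$, and the Dol\'eans-Dade formula gives $u_t=\Sigma_tw_t/w_{\ell^*}$. Both sides are nonnegative and nonincreasing, so they vanish together afterwards.

Put $G_k=\ind_{\Theta_{\ell^*}<\infty}\,G/w_{\ell^*}$ and let $i,n\to\infty$. By Definition~\ref{def:sol}(i), \eqref{eq:rhou} becomes \eqref{eq:formula} on $H_k$. Likewise \eqref{eq:key} becomes $c_{t-}\Gamma=Z_t\Sigma_{t-}\Lambda\,G_k$ on $\{h\in H_k,\ \ell^*<t<\varsigma,\ \Theta_t<\infty\}$. Use this identity for $k-1$ in \eqref{eq:Gw}, recalling that $\Theta_t(J(h,t,e))=\Theta_t(h)$. The result is \eqref{eq:G}.

For $t<\varsigma$, the recursion \eqref{eq:G} determines each $\ind_{\ell\le t}G_k$ from $\Pi_{S_j}$ and $Y^t$. Finally, $c_t$ is the total mass of the right side of \eqref{eq:formula}.
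\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Let $\Pi'$ be a solution, and mark with a prime the objects attached to it. Suppose that $\Pi'=\Pi$ on $[0,S_j]$, as is the case for $j=0$. By Proposition~\ref{prop:formula}, the two processes agree at all rational times before $\varsigma'$. Right-continuity for a countable determining family of test fields, together with Definition~\ref{def:sol}(i), extends this to $[0,\varsigma')$.

It follows that $\Gamma'=\Gamma$ on $(0,\varsigma']$. On $\{\varsigma'<S_{j+1}\}$ we would have $a_{\varsigma'}=a'_{\varsigma'}\ge1$, which is impossible for the filter. So $\varsigma'=S_{j+1}$.

The predictable set $\{(t,v):t\le S_{j+1},\ R'_t(v;\cdot)\ne R_t(v;\cdot)\}$ is null for $\hat\mu$, and hence for $m^Y$. The two equations \eqref{eq:KS} therefore have the same jump at $S_{j+1}$. This completes the induction, and $S_j\to\infty$.
\end{proof}

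\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
Call an object \emph{common} if its versions for $\Pi$ and for $\Pi'$ are obtained by evaluating one nonanticipative functional at $Y$ and at $Y'$. We show by induction that $Y$ and $Y'$, stopped at their $j$th jumps, have the same law, and that $\Pi$ and $\hat b$ are common up to and including time $S_j$. This is clear for $j=0$. Assume it for $j$.

By Proposition~\ref{prop:formula}, $\Pi_t$ and $c_t$ are common on $\{S_j\le t<S_{j+1}\}$. Hence $\Gamma$ and $\hat\mu$ are common and predictable on $(0,S_{j+1}]$. On $(S_j,S_{j+1})$ we have $\hat b_t\,\dd t=\dd[\log c,B]_t$. Along a suitable subsequence, the dyadic sums for this bracket converge a.s.\ for both solutions. Taking left derivatives shows that $\hat b$ is also common and predictable on $(0,S_{j+1}]$.

Apply Lemma~\ref{lem:law} to the process $\bigl(I+\int_0^{\cdot\wedge S_{j+1}}\hat b_s\dd s,\ V^{S_{j+1}}\bigr)$ and to its primed version, with both coefficients set to zero after $S_{j+1}$. It shows that the two observations, stopped at their $(j+1)$th jumps, have the same law.

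Consequently the predictable functional $R$ of the filter also satisfies \eqref{eq:R} for $\Gamma'$ up to that jump. It agrees with $R'$ almost everywhere for $\hat\mu'$. Since $\hat\mu'$ is the compensator of $m^{Y'}$, the two agree at the jump itself. The jump of \eqref{eq:KS} now shows that $\Pi_{S_{j+1}}$ is common. This completes the induction.
\end{proof}

\subsection{The equation with an observable clock}\label{sec:clock}
Let $\eps=0$ and suppose that
\begin{equation}\label{eq:dom}
\Lambda(h;\dd t,\dd e,\dd v)=\kappa_t(h;\dd e,\dd v)\,A(\dd t),
\end{equation}
where $\kappa$ is predictable and $A$ is a predictable kernel that does not depend on $h$. The traditional equation uses, in place of the flux, the measure
\[
\Gamma^\circ=\Pi_{t-}(\dd h)\,\kappa_t(h;\dd e,\dd v)\,A(\dd t).
\]
Here a solution is understood to have a predictable measure-valued process $\Pi_{t-}$ such that $\Pi_{t-}(f)$ is the left limit of $\Pi_t(f)$ for each test function $f$.

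\begin{corollary}\label{cor:clock}
Under \eqref{eq:dom}, the filter satisfies $\Gamma^\circ=\Pi\diamond\Lambda$. Theorem~\ref{th:main} with $\eps=0$ remains true if solutions are defined with $\Gamma^\circ$ in place of the flux.
\end{corollary}

\begin{proof}
For the filter, $\Pi_{t-}$ is the predictable projection of $\delta_{\bfX_{t-}}$. By \eqref{eq:Lambda}, $\Gamma^\circ$ satisfies \eqref{eq:proj}. It is predictable, so it equals the flux.

The uniqueness proofs used the definition of $\Gamma$ in two ways. The first is that $\Gamma$ on $(0,t]$ is determined by $Y$ and $\Pi$ before $t$, and this also holds for $\Gamma^\circ$. The second is \eqref{eq:key}. At a bounded stopping time $\tau$, on $\{S_j<\tau<\varsigma_i\}$, the jump of \eqref{eq:lin} gives
\[
c_{\tau-}\ind_{H_k}\Pi_{\tau-}=\rho_\tau-\ind_{\ell^*=\tau}G+K(\{\tau\}\times\cdot).
\]
By \eqref{eq:Ku} and \eqref{eq:rhou}, this equals $Z_\tau u_{\tau-}G$ on the $\tau$-section of $O$. By a time change, each bounded summand of $A$ is a mixture of Dirac masses at stopping times. So the identity holds for $A$-almost every $t$, which is \eqref{eq:key} for $\Gamma^\circ$.
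\end{proof}

The kernel \eqref{eq:BCC} has the form \eqref{eq:dom}, with $A(\dd t)=\dd t+\dd p^m_t+\dd p^n_t$. Hypothesis (H3) implies Assumption~\ref{hp} and \eqref{eq:mean}. The jump integrand in \cite[Theorem~6.1]{BCC} is $U^\circ_t(v)=R_t(v;f)-\Pi_{t-}(f)$. With the operators $\mathcal L_t$ and $\mathcal A_t$ of that paper, \eqref{eq:KS} becomes
\begin{equation}\label{eq:corrected}
\begin{aligned}
\Pi_t(f)={}&\Pi_0(f)+\int_0^t\Pi_{s-}(\mathcal L_sf)\,\dd s+\int_0^t\Pi_{s-}(\mathcal A_sf)\,\dd p^m_s+\int_0^t\gamma_s\,\dd I_s\\
&+\int_0^t\!\!\int_\R\Bigl[U^\circ_s(v)+\ind_{0<a_s<1}\,\frac{\hat U^\circ_s-\Pi_{s-}(\mathcal A_sf)\Delta p^m_s}{1-a_s}\Bigr](m^Y-\hat\mu)(\dd s,\dd v).
\end{aligned}
\end{equation}
Under (H1) and (H3), dominated convergence extends this to all bounded measurable $f$. By Corollary~\ref{cor:clock}, the filter is its unique solution in the sense of Theorem~\ref{th:main}.

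The equation of \cite{BCC} is \eqref{eq:corrected} without the fraction, so the two agree when $a$ takes only the values $0$ and $1$. The difference comes from the proof of \cite[Theorem~5.5]{BCC}, where the sets $\{a>0\}$ and $\{a=1\}$ are identified.

\section{Examples}\label{sec:ex}

In all the examples $d=1$, and the signal is constant, equal to $\zeta_0$ and independent of $W$. The first example illustrates the flux. The others show that the features of Theorem~\ref{th:main} are needed.

\begin{example}[A hidden barrier]
Let $\zeta_0>0$ have density $p_0$, and let $b_t(x)=\beta(x)$ for a measurable function $\beta$. Let $\tau_x$ be the hitting time of $x$ by $B$, and $V_t=\ind_{t\ge\tau_{\zeta_0}}$. For constant $\beta$ this is a default model with an unknown barrier, as in \cite{Giesecke}. The jump time is predictable in $\bbF$, and $\Lambda(x;\cdot)=\delta_{(\tau_x,\partial,1)}$. These measures are mutually singular.

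Put $B^*_t=\max_{s\le t}B_s$. For $t<S_1$, formula \eqref{eq:formula} gives
\[
c_t\Pi_t(\dd x)=\ind_{x>B^*_t}\,Z_t(x)\,p_0(x)\,\dd x,\qquad Z_t(x)=e^{\beta(x)B_t-\beta(x)^2t/2}.
\]
The image of Lebesgue measure under $x\mapsto\tau_x$ is $\dd B^*_t$. Hence Definition~\ref{def:flux} yields
\[
\hat\mu(\dd t\times\R)=\ind_{t\le S_1}\,c_{t-}^{-1}\,Z_t(B^*_t)\,p_0(B^*_t)\,\dd B^*_t .
\]
For the observer, the jump is totally inaccessible and has no intensity.
\end{example}

\begin{example}[The correction term]\label{ex:corr}
Let $\zeta_0$ be uniform on $\{0,1\}$, let $b=0$, and let $V_t=\zeta_0\ind_{t\ge1}$. This system satisfies all the hypotheses of \cite{BCC}, with $\sigma=1$, $\lambda^m=\lambda^n=0$, $p^m=0$, $p^n_t=\ind_{t\ge1}$ and $G^p=\zeta_0$. For $f=\ind_{\{1\}}$ we clearly have $\Pi_1(f)=\zeta_0$.

Here $\hat\mu=\frac12\delta_{(1,1)}$ and $U^\circ_1(1)=\frac12$. Without the fraction, \eqref{eq:corrected} would give
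\[
\Pi_1(f)=\tfrac12+\tfrac12\bigl(\zeta_0-\tfrac12\bigr)\in\bigl\{\tfrac14,\tfrac34\bigr\}.
\]
The fraction equals $\frac12$ and restores the correct value.
\end{example}

\begin{example}[Square integrability cannot be lowered]
Let $g\ge0$ be nonincreasing and integrable on $(0,1)$, but not square integrable. The decreasing rearrangement of any function in $L^1(0,1)\setminus L^2(0,1)$ is of this type. Let $\zeta_0$ be uniform on $\{0,1\}$, $V=0$, and $b_t(x)=x\,g(t-1)\ind_{1<t<2}$. For each $r\in(0,1)$,
\[
\Bigl(\int_s^rg(t)^2\,\dd t\Bigr)^{-1}\int_{1+s}^{1+r}g(t-1)\,\dd B_t\longrightarrow\zeta_0\quad\text{in }L^2\text{ as }s\downarrow0 .
\]
So $\zeta_0$ is $\cY_1$-measurable, and $\Pi_t(\{1\})$ jumps from $\frac12$ to $\zeta_0$ at $t=1$. The right side of \eqref{eq:KS} is continuous. Thus the filtering equation fails for every $\eps$, and so does the martingale representation.
\end{example}

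\begin{example}[The weight can be needed]
Let $r_k(t)=\operatorname{sgn}\sin(2^k\pi t)$ and $V=0$. Let $\zeta_0=(j,k)$ with probability $2^{-j}/n_j$, for $j\ge1$ and $n_j<k\le2n_j$. Put $b_t(j,k)=2^jr_k(t)$. The drift is bounded on each path, so Assumption~\ref{hp} holds.

Let $\bar Z^j_t$ be the mean of $Z_t(j,k)$ over $k$. For $k\ne k'$ we have $|\int_0^tr_kr_{k'}\dd s|\le2^{-\max(k,k')}$. So under Wiener measure, for $t\le1$, the variable $\bar Z^j_t$ has mean $1$ and variance at most
\[
e^{4^j}/n_j+\exp(4^j2^{-n_j})-1 .
\]
Choose $n_j$ so that this is below $2^{-j}$. Then $\bar Z^j_t\to1$ a.s.\ under Wiener measure, and hence under $\bbP$. By \eqref{eq:formula}, $c_t\Pi_t(|b_t|)=\sum_j\bar Z^j_t=\infty$ a.e.\ on $(0,1)$, so \eqref{eq:mean} fails.
\end{example}

\begin{example}[The energy condition on solutions]\label{ex:class}
Let $E=\R^{\mathbb N}$, $V=0$ and $\Lambda=0$. Put $l_k=2^{-k}$ and $\Delta_kB=B_{2l_k}-B_{l_k}$ for $k\ge1$. Let $\zeta_0$ have independent centred Gaussian coordinates with variances $2l_k$. Let $C$ be the set of pairs $(y,x)$ for which $n^{-1}\sum_{k\le n}x_k\Delta_kB/l_k\to1$. It belongs to $\cD_t\otimes\cB(E)$ for every $t>0$. Define
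\[
b_t(x)=\ind_C\,\frac{x_k-(B_t-B_{l_k})}{3l_k-t}\quad\text{for }l_k<t\le2l_k,\qquad b_t=0\quad\text{for }t>1 .
\]
With $B=W$ independent of $\zeta_0$, the set $C$ has probability zero. So \eqref{eq:B} and Assumption~\ref{hp} hold, and the filter is constant.

Now let $\xi_k=\Delta_kB+\sqrt{l_k}\,\chi_k$, where the $\chi_k$ are standard Gaussian, independent of each other and of $B$. Let $\Pi'_t$ be the conditional law of $\xi$ given $\cY_t$. Then $\Pi'_0=\Pi_0$, and $(Y,\xi)\in C$ a.s.\ by the law of large numbers. On $(l_k,2l_k]$ only the $k$th factor of the product measure $\Pi'_t$ moves. It is Gaussian with mean $B_t-B_{l_k}$ and variance $3l_k-t$. It\^o's formula gives
\[
\dd\Pi'_t(f)=\Pi'_t(fb_t)\,\dd B_t,\qquad\Pi'_t(b_t)=0 .
\]
So $\Pi'\neq\Pi$ satisfies every requirement of a weak solution with $\eps=0$, except that it is not carried by $\{\Theta_t<\infty\}$.
\end{example}

\appendix

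\section{Proofs of Lemmas~\ref{lem:kernel} and~\ref{lem:law}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
We adapt the compensator formula of Jeulin and Yor \cite{JY}. Fix $k$ and work on $\{T_k<\infty\}$, in the filtration of $Y$ enlarged at time $0$ by $\bfX_{T_k}$. The restriction of $m$ to $(T_k,T_{k+1}]$ has at most $j+1$ atoms up to $S_j$. So it has a locally finite dual predictable projection $\nu_k$.

Let $z$ be the optional projection of $\ind_{t<T_{k+1}}$. The predictable projection of $\ind_{T_k<t\le T_{k+1}}$ is then $\ind_{T_k<t}\,z_{t-}$. For $\varrho=\inf\{t:z_t\le1/i\}$ we have
\begin{equation}\label{eq:pos}
\bbP(T_k<\infty,\ \varrho<T_{k+1})=\bbE[z_\varrho;\,T_k<\infty,\ \varrho<\infty]\le1/i .
\end{equation}
Letting $i\to\infty$, we see that a.s.\ $z_t>0$ for $t<T_{k+1}$, and $z_{t-}>0$ for finite $t\in(0,T_{k+1}]$.

On $H_k$, define $\Lambda=\ind_{\{t>\ell(h),\,z_{t-}>0\}}\,z_{t-}^{-1}\,\nu_k$. For $g$ supported in $H_k$, both sides of \eqref{eq:Lambda} equal $\bbE\int g\,\ind_{\{t>T_k,\,z_{t-}>0\}}\,\dd\nu_k$. Summing over $k$ finishes the proof.
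\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:law}]
Let $\bbG$ be the filtration, and suppose first that $\alpha=0$. For a bounded $\sigma(B)$-measurable $\xi\ge0$, the martingale $L_t=\bbE[\xi\mid\cG_t]$ is continuous, because $B$ is a $\bbG$-Brownian motion. For predictable $g\ge0$ it follows that
\[
\bbE\Bigl[\xi\int g\,\dd m^Y\Bigr]=\bbE\int L\,g\,\dd m^Y=\bbE\int L\,g\,\dd\nu=\bbE\Bigl[\xi\int g\,\dd\nu\Bigr].
\]
So $\nu$ is also the compensator of $m^Y$ in the filtration generated by $m^Y$ and, at time $0$, by the whole path of $B$. By Jacod's theorem (\cite{Jacod}, \cite[Theorem~III.1.26]{JS}), a probability on such a filtration is determined by the compensator and by its restriction to the initial $\sigma$-algebra. The latter is Wiener measure, so the law of $Y$ is determined.

In general, let $I=B-\int_0^\cdot\alpha\,\dd s$ and $\tau_n(y)=\inf\{t:\int_0^t|\alpha(s,y)|^2\dd s\ge n\}\wedge n$. Put
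\[
\bbP^n=\cE\Bigl(-\int_0^\cdot\alpha\,\dd I\Bigr)_{\tau_n}\bbP,\qquad Y^{(n)}=\Bigl(I+\int_0^{\cdot\wedge\tau_n}\alpha\,\dd s,\ V^{\tau_n}\Bigr).
\]
The processes $Y^{(n)}$ and $Y$ agree up to $\tau_n(Y)$, and $\tau_n(Y^{(n)})=\tau_n(Y)$. Under $\bbP^n$, the first component $B^{(n)}$ is a Brownian motion. The density process is continuous, so the jump measure of $Y^{(n)}$ has compensator $\ind_{t\le\tau_n}\nu$, evaluated at $Y^{(n)}$.

By the first part, the $\bbP^n$-law of $Y^{(n)}$ is determined. This law determines the joint law of $Y^{(n)}$ and
\[
\frac{\dd\bbP}{\dd\bbP^n}=\cE\Bigl(\int_0^\cdot\alpha(s,Y^{(n)})\,\dd B^{(n)}_s\Bigr)_{\tau_n}.
\]
So the $\bbP$-law of $Y^{\tau_n}$ is determined. Finally, $\tau_n\to\infty$ almost surely.
\end{proof}

\section{Proof of Proposition~\ref{prop:flux}}\label{app:B}

For a rational $r\ge0$ and an integer $n>r$, let $S$ be the first jump time of $V$ after $r$. The predictable sets
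\[
O_{r,n}=\{(t,h):\ell(h)\le r<t\le S\wedge n\}
\]
form a countable cover of $\{t>\ell(h)\}$. We may therefore assume that $g$ vanishes outside one of them. Let $T\le S$ be the time of the first atom of $m$ after $r$. By \eqref{eq:Lambda}, we must show that
\begin{equation}\label{eq:goal}
\bbE\int_{(r,T\wedge n]\times M}g_t(\bfX_r,e,v)\,\Lambda(\bfX_r;\dd t,\dd e,\dd v)=\bbE\int g\,\dd\Gamma .
\end{equation}

Put $\bar Y=(B_{\cdot\wedge n},V_{\cdot\wedge r})$. Up to and including time $S\wedge n$, predictable functionals take the same values at $Y$ and at $\bar Y$. Let $Q_0$ be the law on $\cD$ obtained by continuing $Y^r$ with independent Brownian increments up to time $n$ and no further jumps. By Theorem~\ref{th:mrt}, $\Pi_r$ is a functional of $Y^r$. Set $Q(\dd y,\dd h)=Q_0(\dd y)\,\Pi_r(y;\dd h)$.

The law of $(\bar Y,\bfX_r)$ is absolutely continuous with respect to $Q$. To see this, switch off the drift of $B$ once its energy after time $r$ reaches $i$. By Girsanov's theorem, the modified pair has law $Q$ under a probability equivalent to $\bbP$. It coincides with $(\bar Y,\bfX_r)$ on events that increase to an almost sure event as $i\to\infty$.

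Hence there are finite kernels $\chi$ and $\hat\chi$ such that $(\bar Y,\bfX_r,T)$ has law $Q(\dd y,\dd h)\chi(y,h;\dd t)$ and $(\bar Y,S)$ has law $Q_0(\dd y)\hat\chi(y;\dd t)$. Let $z$ be the $Q$-optional projection of $\chi((t,\infty])$ on the augmentation of $(\cD_t\otimes\cB(H))$. Let $\hat z$ be the $Q_0$-optional projection of $\hat\chi((t,\infty])$ on the augmentation of $(\cD_t)$. They are c\`adl\`ag supermartingales, and their left limits are the predictable projections of $\chi([t,\infty])$ and $\hat\chi([t,\infty])$. So, for predictable kernels $A(y,h;\dd t)$ and $A_0(y;\dd t)$ carried by $(r,n]$,
\begin{equation}\label{eq:two}
\bbE\,A(Y,\bfX_r;(r,T])=\bbE_Q\int z_{t-}\,\dd A,\qquad\bbE\,A_0(Y;(r,S])=\bbE_{Q_0}\int\hat z_{t-}\,\dd A_0 .
\end{equation}
As in \eqref{eq:pos}, almost surely $\hat z_t(\bar Y)>0$ for $t<S$, and $\hat z_{t-}(\bar Y)>0$ for $r<t\le S\wedge n$.

Let $q\in(r,n)$ be rational and let $\xi\ge0$ be $\cD_q\otimes\cB(H)$-measurable. We have $\{q<S,\ \ell(\bfX_q)\le r\}=\{q<T\}$, and on this event $\bfX_q=\bfX_r$ and $\hat z_q(\bar Y)>0$. Therefore
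\[
\bbE\bigl[\ind_{q<S}\,\Pi_q(\xi\ind_{\ell\le r})\bigr]=\bbE_Q\bigl[\xi z_q\ind_{\hat z_q>0}\bigr]=\bbE\bigl[\ind_{q<S}\,\Pi_r(\xi z_q/\hat z_q)\bigr],
\]
where $z$ and $\hat z$ are evaluated at $\bar Y$ in the last term. Thus $\ind_{\ell\le r}\Pi_q=(z_q/\hat z_q)\,\Pi_r$ a.s.\ on $\{q<S\}$.

The law of $\bar Y$ is absolutely continuous with respect to $Q_0$. So, almost surely, $z(\bar Y,h)$ is c\`adl\`ag for $\Pi_r$-almost every $h$. Definition~\ref{def:flux} now gives
\[
\Gamma(\dd t,\dd h,\dd e,\dd v)=\frac{z_{t-}(h)}{\hat z_{t-}}\,\Lambda(h;\dd t,\dd e,\dd v)\,\Pi_r(\dd h)\quad\text{on }O_{r,n}.
\]
By the second identity in \eqref{eq:two}, the right side of \eqref{eq:goal} equals $\bbE_Q\int g\,z_{t-}\ind_{\hat z_{t-}>0}\,\dd\Lambda$. By the first identity, this is the left side of \eqref{eq:goal} with the factor $\ind_{\hat z_{t-}>0}$ inserted. That factor equals $1$ on $(r,T\wedge n]$.\qed

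\section{Proof of Lemma~\ref{lem:linear}}\label{app:C}

Throughout the proof, $L$ denotes a square integrable $\bbG$-martingale stopped at $t_0$, and $\psi$ is defined by $\dd\langle L,\widetilde B\rangle=\psi\,\dd t$. We call $L$ \emph{tame} if $|\psi_t|\,\rho_t(|b_t|)$ is bounded a.e. Every $L$ is the $L^2$-limit of the tame martingales
\begin{equation}\label{eq:tame}
L-\int_0^\cdot\psi_s\ind_{\{|\psi_s|\rho_s(|b_s|)>i\}}\,\dd\widetilde B_s .
\end{equation}

\medskip\noindent\textbf{Step 1. (An enlarged space).}
On the space of triples $(\omega,h,\vartheta)$, consider the finite measure
\[
\bar\bbP=\bbP(\dd\omega)\,K(\omega;\dd\vartheta,\dd h).
\]
Its first marginal is at most a constant times $\bbP$. We give this space the augmentation of the filtration generated by $\cG_t\otimes\cB(H)$ and by the events $\{\vartheta\le s\}$, $s\le t$.

The stochastic integral in \eqref{eq:lin} is a bounded martingale. Its increment after a bounded stopping time $\tau$ is
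\[
\int_{\{t>\tau\}}f\,\dd K-\rho_\tau(f)-G(f\ind_{\ell^*>\tau}).
\]
Multiply this by the terminal value of a tame $L$ and by a bounded $\cG_\tau$-measurable variable, and take expectations. Since $G$ and $K$ are adapted, a monotone class argument gives, for all bounded $\cG_\tau\otimes\cB(H)$-measurable $g$,
\begin{equation}\label{eq:star}
\bar\bbE[gL_\vartheta;\,\vartheta>\tau]=\bbE[L_\tau\rho_\tau(g)]+\bbE\,G(gL_{\ell^*}\ind_{\ell^*>\tau})+\bbE\int_\tau^\infty\psi_s\,\rho_s(gb_s)\,\dd s .
\end{equation}
Taking $L=1$ and replacing $g$ by $g\ind_{\ell^*\le\tau}$, we get
\begin{equation}\label{eq:alive}
\bar\bbE[g;\ \ell^*\le\tau<\vartheta]=\bbE\,\rho_\tau(g).
\end{equation}
Applied at rational times, this shows that $\Theta(h)$ is $\bar\bbP$-a.e.\ finite, and hence continuous, on $[\ell^*,\vartheta)$.

\medskip\noindent\textbf{Step 2. (The drift of $\bbG$-martingales).}
For tame $L$, put
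\[
\bar L_t=L_{(t\vee\ell^*)\wedge\vartheta}-L_{\ell^*}-\int_{\ell^*}^{(t\vee\ell^*)\wedge\vartheta}\psi_s\,b_s(h)\,\dd s .
\]
It is integrable by \eqref{eq:alive}. Use \eqref{eq:star} with $\tau=t$ and $g\ind_{\ell^*\le t}$, and rewrite the right side by \eqref{eq:alive}. We obtain
\[
\bar\bbE[g(\bar L_\infty-\bar L_t);\ \ell^*\le t<\vartheta]=0 .
\]
On $\{\vartheta\le t\}$ we have $\bar L_\infty=\bar L_t$. By right-continuity, the martingale closed by $\bar L_\infty$ therefore equals $\bar L$ from time $\ell^*$ on. It vanishes at $\ell^*$, and hence before $\ell^*$. So $\bar L$ is a $\bar\bbP$-martingale.

In particular, $\bar\bbE[f(h)\bar L_\infty]=0$ for bounded $f$. Compare this with \eqref{eq:star} for $\tau=0$ and $g=f$, using $\rho_0=\ind_{\ell^*=0}G$. The result is
\begin{equation}\label{eq:birth}
\bar\bbE[fL_{\ell^*}]=\bbE\,G(fL_{\ell^*})=\bbE[L_\infty G(f)].
\end{equation}

Fix $n$ and let $\eta=\vartheta\wedge\inf\{t\ge\ell^*:\Theta_t(h)\ge n\}$. Then $\int_{\ell^*}^\eta|b_s(h)|^2\dd s\le n$. By \eqref{eq:tame} and the Cauchy--Schwarz inequality, the stopped process $\bar L^\eta$ is a martingale, and \eqref{eq:birth} holds, for every square integrable $L$.

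\medskip\noindent\textbf{Step 3. (Removing the drift).}
Brackets are pathwise limits, so they are the same under $\bar\bbP$ as under $\bbP$. Step~2, applied to the components of $\widetilde B$, shows that under $\bar\bbP$ the process $\widetilde B$ is a Brownian motion with drift $b(h)$ on $[\ell^*,\eta]$. Under $\bbP\otimes G$ it is a Brownian motion without drift after $\ell^*$, because $\ind_{\ell^*\le t}G$ is $\cG_t$-measurable.

So the elementary integrals used to define $Z$ converge under both measures. Under $\bbP\otimes G$ this gives the asserted continuity and positivity of $Z$. Under $\bar\bbP$ it shows that $Z$ coincides on $\{\ell^*\le t\le\eta,\ \Theta_t<n\}$ with
\[
\bar Z_t=\exp\Bigl(\int_{\ell^*}^{t}b_s(h)\,\dd\widetilde B_s-\frac12\int_{\ell^*}^{t}|b_s(h)|^2\dd s\Bigr),\qquad\ell^*\le t\le\eta .
\]
The energy up to $\eta$ is at most $n$, so $1/\bar Z$ is a square integrable $\bar\bbP$-martingale on this interval. Put $\bar\bbQ=\bar Z_\eta^{-1}\,\bar\bbP$. By Girsanov's theorem,
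\begin{equation}\label{eq:Qmart}
L_{(t\vee\ell^*)\wedge\eta}-L_{\ell^*}\quad\text{is a $\bar\bbQ$-martingale for every }L .
\end{equation}
It is uniformly integrable because $\sup_t|L_t|$ and $\bar Z_\eta^{-1}$ belong to $L^2(\bar\bbP)$.

\medskip\noindent\textbf{Step 4. (Conclusion).}
The measure $g\mapsto\bbE_{\bar\bbQ}[g_\eta(h)]$ on $\bbG$-optional fields is finite and does not charge $\bbP$-evanescent sets. So there is an optional random measure $\widetilde K$, carried by $\{\ell^*\le t\le t_0\}$, such that
\[
\bbE\int g\,\dd\widetilde K=\bbE_{\bar\bbQ}[g_\eta(h)]
\]
for all optional fields $g\ge0$. By \eqref{eq:Qmart} and \eqref{eq:birth},
\[
\bbE\Bigl[L_\infty\int f\,\dd\widetilde K\Bigr]=\bbE_{\bar\bbQ}[fL_\eta]=\bar\bbE[fL_{\ell^*}]=\bbE[L_\infty G(f)].
\]
Since $L$ is arbitrary, the $H$-marginal of $\widetilde K$ is a.s.\ equal to $G$. Disintegration gives
\[
\widetilde K(\dd t,\dd h)=-\dd u_t(h)\,G(\dd h),
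\]
where $u(h)$ is the tail function of a probability measure on $[\ell^*,t_0]$.

By the continuity of $\Theta$ on $[\ell^*,\vartheta)$, the events $\{\Theta_\eta<n\}$ and $\{\Theta_\vartheta<n\}$ coincide $\bar\bbP$-a.e., and $\eta=\vartheta$ on them. So the optional random measures $\widetilde K$ and $Z^{-1}K$ agree on $\{\Theta_t<n\}$. This is \eqref{eq:Ku}.

Finally, let $\tau\le t_0$ be a stopping time, and let $g$ be bounded, $\cG_\tau\otimes\cB(H)$-measurable and zero outside $\{\ell^*\le\tau,\ \Theta_\tau<n\}$. On that set, $\eta>\tau$ if and only if $\vartheta>\tau$. By \eqref{eq:Qmart} and \eqref{eq:alive},
\begin{align*}
\bbE[L_\infty G(gu_\tau)]&=\bbE_{\bar\bbQ}[gL_\eta;\,\eta>\tau]=\bbE_{\bar\bbQ}[gL_\tau;\,\eta>\tau]\\
&=\bar\bbE[gL_\tau Z_\tau^{-1};\,\vartheta>\tau]=\bbE[L_\infty\,\rho_\tau(g/Z_\tau)].
\end{align*}
As $L$ and $g$ are arbitrary, \eqref{eq:rhou} follows for $\tau\le t_0$. After $t_0$ both sides of \eqref{eq:rhou} vanish.\qed

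\end{document}
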